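\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\twist}{\mathcal{D}}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{A Defining Function For The Binding Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R17 (primary), and 57R65 (secondary)}

\begin{abstract}
Durst and Klukas constructed a natural open book on the fibre connected sum of an open book along two binding components. They described its page, binding and monodromy, and showed that it supports the contact fibre connected sum. We give a short proof of these results. The open book is the argument of one explicit complex-valued function on the neck of the sum, and its compatibility with the contact structure comes down to the positivity of a sum of three terms.
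\end{abstract}

\maketitle

\section{Introduction}

Open books go back to Alexander \cite{Alexander}, who found one on every closed oriented $3$-manifold. They became a basic tool of contact topology with the theorem of Giroux and Mohsen \cite{GirouxICM} that every closed contact manifold is supported by an open book. The binding of such an open book is a contact manifold, so the theorem applies to it in turn.

The subject of this paper is the \emph{binding sum}, the fibre connected sum along two components of a binding. In dimension three it underlies Wendl's planar torsion \cite{Wendl}, and Klukas \cite{Klukas} found an open book supporting it. The gluing reverses the angular coordinate, so the old pages do not assemble into pages of the sum. Durst and Klukas \cite[Theorems~5.1 and~6.1]{DK} nevertheless proved the following in all dimensions.

\begin{list}{}{}
\item[\textbf{I.}] \textbf{Existence:} An open book on the two binding components determines an open book on the binding sum, with explicit page, binding and monodromy (Theorem~\ref{thm:main}).
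\item[\textbf{II.}] \textbf{Compatibility:} If the given open books support contact structures and the components are identified by a contactomorphism, then the new open book supports the contact binding sum (Theorem~\ref{thm:contact}).
\end{list}

We reprove both statements in full. Let $K$ be a model for the two components, and let $w\colon K\to\C$ be a small function whose argument is the open book of $K$. The sum has a neck $K\times[-1,1]\times S^1$ with coordinates $(b,s,t)$, and the old open book has angle $t$ at one end and $-t$ at the other. We join the two ends by
\[
F(b,s,t)=a(s)\,e^{\pm it}+\chi(a(s))\,w(b).
\]
Here $\pm$ is the sign of $s$, the function $a$ vanishes in the middle of the neck, and $\chi$ switches $w$ off near the ends. For I, an explicit change of coordinates identifies the page, binding and monodromy of $F$. For II, we insert $F$ into a first-order inequality that characterises supporting open books.

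\begin{remark}
The open book of $K$ may have empty binding, that is, it may be a fibration over the circle. The case $\dim M=3$ is therefore included.
\end{remark}

The theorems are due to Durst and Klukas, as are the push-off, the Chinese burn and the twist map that occur in the statement. The closest precursor of $F$ is the function $v(|z_1|^2)z_1^p+z_2z_3$ on $S^5$, with $v=0$ near $0$. Mori \cite[Section~4]{Mori}, building on work of Furukawa and Kasuya, used it to construct supporting open books on $S^4\times S^1$. The inequality is due to Giroux; see \cite[Section~3]{Gironella} and \cite{GirouxIdeal,LMN}. We include a proof of it.

The proof of I in \cite{DK} rests on two comparisons of framings, computed in \cite{Durst}. The proof of II there uses symplectic isotopy extension, exactness of symplectic fibre sums, and adjustments of the Liouville form and the monodromy in the Thurston--Winkelnkemper construction. None of these steps is needed here, and we use no result of \cite{DK}. The only theorem of contact topology that we quote is the neighbourhood theorem for contact submanifolds.

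\section{Preliminaries}

\subsection{Open books and defining functions}

Let $M$ be a closed manifold, possibly disconnected. An \defterm{open book} $(B,\theta)$ consists of a codimension two submanifold $B$, the \defterm{binding}, and a fibration $\theta\colon M\setminus B\to S^1=\R/2\pi\Z$ that is the angular coordinate on some tubular neighbourhood $B\times D^2$. The \defterm{page} $\Sigma$ is the closure of $\theta^{-1}(0)$. A \defterm{monodromy field} is a vector field $X$ with $d\theta(X)=1$ that equals $\partial_\theta$ on such a neighbourhood. Its time-$2\pi$ map restricts to the \defterm{monodromy} $\phi\colon\Sigma\to\Sigma$.

A smooth function $H\colon M\to\C$ is a \defterm{defining function} if $0$ is a regular value and $\arg H$ has no critical points outside $H^{-1}(0)$. Then $(H^{-1}(0),\arg H)$ is an open book by Ehresmann's theorem, and multiplying $H$ by a positive function does not change it.

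Every open book has \defterm{standard} defining functions $h(r)e^{i\theta}$. Here $r$ is the radius in a tubular neighbourhood as above, and $h$ is linear near $0$, satisfies $h'>0$ until it reaches the value $1$ inside the neighbourhood, and equals $1$ from there on.

\subsection{Fibre connected sums}
\label{sec:sum}

Let $V_0,V_1\cong L\times D^2_\rho$ be disjoint tubular neighbourhoods of two copies of a manifold $L$ in a manifold $W$. If there is boundary, we require $V_i\cap\partial W=\partial L\times D^2_\rho$. Choose $s_1>0$ and an increasing diffeomorphism $\ell\colon(0,s_1]\to(0,\rho]$. The \defterm{fibre connected sum} is obtained by deleting the two cores and gluing in the \defterm{neck} $L\times[-s_1,s_1]\times S^1$ via
\begin{equation}\label{eq:glue}
(x,s,t)\longmapsto \big(x,\ell(|s|)e^{\pm it}\big),\qquad s\neq0 .
\end{equation}
Throughout, $\pm$ is the sign of $s$, and such a formula takes values in the neighbourhood with index $0$ for $s>0$ and with index $1$ for $s<0$.

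Equivalently, one cuts out $V_0$ and $V_1$ and inserts the neck, so the choice of $\ell$ is immaterial. This is the usual sum with respect to $(x,z)\mapsto(x,\bar z)$. A diffeomorphism of $W$ that has the form $(x,z)\mapsto(\varphi(x),z)$ near both cores extends over the neck.

\subsection{The binding sum}
\label{sec:setting}

From now on, $(B,\theta)$ is an open book on $M$ with page $\Sigma$, and $B_0,B_1$ are two components of $B$, both identified with a manifold $K$. Choose disjoint neighbourhoods $U_i=K\times D^2$ of $B_i$ with coordinates $(b,\zeta)$, where $\zeta=re^{i\theta}$. These induce the \defterm{page framing}. Choose a defining function $G$ and a monodromy field $X$ with $G=\zeta$ and $X=\partial_\theta$ on $U_i$, and let $\phi$ be the monodromy given by $X$.

The \defterm{binding sum} $M^\#$ is the fibre connected sum formed with $U_0,U_1$ and $\ell(s)=\sqrt s$. Its neck is
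\[
N=K\times[-1,1]\times S^1,\qquad \zeta=\sqrt{|s|}\,e^{\pm it}.
\]

Let $(B',\theta')$ be an open book on $K$ with page $\Sigma'$. Put $w=cw_1$, where $w_1$ is a standard defining function and $0<c<1/5$. The set $\{|w|<c\}$ is a tubular neighbourhood of $B'$, on which we use coordinates $(b',w)$ with $b'\in B'$. Let $Y$ be a monodromy field on $K$ that rotates the coordinate $w$ on this set. Denote its flow by $\phi'_t$, and put $\phi'=\phi'_{2\pi}$. On all of $K$ we have
\[
w\circ\phi'_t=e^{it}w .
\]

Finally, fix smooth functions $\chi,\nu\colon[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item $\chi=1$ on $[0,\frac12]$, $\chi=0$ on $[\frac34,\infty)$, and $-5\le\chi'\le0$;
\item $\nu=0$ on $[0,1]$, $\nu'>0$ on $(1,\infty)$, and $\nu(y)=y$ for $y\ge2$.
\end{itemize}

\section{The push-off}

In this section we define the objects that occur in the main theorem and give coordinates adapted to them. We work in $U=K\times D^2$, which stands for either $U_i$. Put
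\[
\eta=c/20,\qquad A(\zeta)=\eta\,\nu(r/\eta)\,e^{i\theta}.
\]
Thus $A(\zeta)=0$ for $r\le\eta$, $A(\zeta)=\zeta$ for $r\geq2\eta$, and $|\zeta-A(\zeta)|\le2\eta$ everywhere. Let $u\colon[0,1]\to[0,1]$ be a smooth bump function, supported in $(0,1)$ and equal to $1$ on $[\eta/2,2c]$.

\begin{definition}
The \defterm{push-off} of the binding component $K\times\{0\}$ is
\[
B^+=\{(b,\zeta)\in U : w(b)=A(\zeta)\}.
\]
The \defterm{Chinese burn} is the diffeomorphism $\psi(b,r)=(\phi'_{2\pi u(r)}(b),r)$ of the collar $\Sigma\cap U=K\times[0,1]$, extended by the identity.
\end{definition}

The push-off is $B'\times D^2_\eta$ for $r\le\eta$ and is the graph of $w$ for $r\ge2\eta$. So each page of $K$ is pushed, with its boundary fixed, into the page of $M$ with the same angle. If both components are treated in this way, then
\[
\widetilde X=X+u(r)Y
\]
is a monodromy field on $M$ with monodromy $\phi\circ\psi$. We also use the field $Z=\partial_\theta+Y$ on $U$, whose flow is $(b,\zeta)\mapsto(\phi'_t(b),e^{it}\zeta)$.

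\subsection{Coordinates near the push-off}

\begin{lemma}\label{lem:shear}
There is a diffeomorphism $\Theta$ of $U$, isotopic to the identity relative to a neighbourhood of $\partial U$ and commuting with the flow of $Z$, such that
\begin{enumerate}
\item[(a)] $\zeta\circ\Theta(b,z)=z+\chi(|z|)w(b)$ and $\Theta(K\times\{0\})=B^+$;
\item[(b)] $\Theta(b',w,z)=(b',-z,z+w)$ if $|z|<\eta$ and $|z+w|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=T\circ S$, where
\begin{align*}
S(b,z)&=\big(b,\ z+\chi(|z|)\,w(b)\big),\\
T(b',w,\zeta)&=\big(b',\ w-\chi(|w|/c)\,(\zeta-A(\zeta)),\ \zeta\big),
\end{align*}
and $T$ is the identity where $|w|=c$. Each of $S$ and $T$ displaces one complex coordinate. The displacement is compactly supported, and its derivative in that coordinate has norm at most $5c<1$ and $10\eta/c<1$, respectively. Hence both maps are diffeomorphisms, and scaling the displacements to zero gives the isotopy. Both commute with the flow of $Z$, which multiplies $w$ and the disc coordinate by the same unit complex number.

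The formula in (a) holds because $T$ preserves $\zeta$. The map $S$ takes $K\times\{0\}$ to the graph $\{w=\zeta\}$. The map $T$ takes this graph to $B^+$, since $\chi(|w|/c)=1$ at all points of the graph with $A(\zeta)\ne\zeta$. In (b) we have $|w|<2\eta$, so both cut-offs equal $1$, and $A(z+w)=0$. This gives the formula.
\end{proof}

The isotopy carries the page framing along, so the coordinate $z$ already gives the correct framing of $B^+$. It remains to tilt the normal discs into the pages. Write $\vartheta=\arg z$, and put $\sigma=u(|w|)$. This is a smooth function on $K$ that is invariant under $\phi'_t$, vanishes near $B'$, and equals $1$ where $|w|\ge\eta/2$.

\begin{lemma}\label{lem:tube}
For small $\rho\in(0,\eta)$ there is a smooth map $p\colon K\times D^2_\rho\to K$ with $p(b,0)=b$ such that $x=p(b,z)$ and $z$ are coordinates on the tube $V=\Theta(K\times D^2_\rho)$. In these coordinates,
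\begin{enumerate}
\item[(a)] $\zeta$ is a smooth positive multiple of $w(x)$;
\item[(b)] $\widetilde X=Y+\sigma(x)\,\partial_\vartheta$, where $Y$ now acts on the coordinate $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\Theta(b,z)$ we have $\zeta=z+w(b)$. Write $\chi_b=\chi(|w(b)|/c)$ and define
\[
p(b,z)=
\begin{cases}
\Big(b',\ \chi_b\,\zeta+(1-\chi_b)\,|w(b)|\,\dfrac{\zeta}{|\zeta|}\Big) & \text{if } |w(b)|<c,\\[2mm]
\phi'_\tau(b),\quad \tau=\arg\big(\zeta/w(b)\big)\in(-\frac\pi2,\frac\pi2), & \text{if } |w(b)|>\frac34c .
\end{cases}
\]
This is smooth, since $\zeta\ne0$ where $\chi_b\neq1$, and the two formulae agree on the overlap. As $p(\cdot,0)$ is the identity, $p(\cdot,z)$ is a diffeomorphism of $K$ for all small $z$. Part (a) is visible in the formulae.

We have $p(\phi'_t(b),e^{it}z)=\phi'_t(p(b,z))$. Together with the equivariance of $\Theta$, this gives $Z=Y+\partial_\vartheta$ in the coordinates $(x,z)$. We check (b) on two open sets that cover $V$.

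Suppose $|\zeta|>\eta/2$. The number $|w(x)|$ lies between $|\zeta|$ and $|w(b)|$, and equals $|\zeta|$ unless $|w(b)|>c/2$. So $|\zeta|$ and $|w(x)|$ both lie in $[\eta/2,2c]$. Hence $\widetilde X=Z$ and $\sigma(x)=1$, and (b) holds.

Suppose $|\zeta|<\eta$. Then $x=(b',\zeta)$, and by Lemma~\ref{lem:shear}(b) the point of $U$ in question is $(b',-z,\zeta)$. Thus the field $\partial_\theta$ of $U$ is $Y$ acting on $x$, the field $Y$ of $U$ is $\partial_\vartheta$, and $u(r)=\sigma(x)$. Again (b) holds.
\end{proof}

\subsection{The nested page and the twist map}

By Lemma~\ref{lem:tube}(a),
\begin{equation}\label{eq:nested}
\Sigma\cap V=\Sigma'\times D^2_\rho,\qquad B\cap V=B'\times D^2_\rho .
\end{equation}
The core $\Sigma'\times\{0\}=\Sigma\cap B^+$ is the \defterm{nested page}. On $B\cap V$ we have $z=-w$ by Lemma~\ref{lem:shear}(b), so $z$ gives the page framing of $B'$ in $K$.

\begin{definition}
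Let $\beta\colon[0,\rho]\to[0,1]$ be a cut-off function equal to $1$ near $0$ and to $0$ near $\rho$. The \defterm{twist map} is the diffeomorphism
\[
\twist(x,z)=\big(x,\ e^{-2\pi i\sigma(x)\beta(|z|)}z\big)
\]
of $\Sigma'\times D^2_\rho$, extended to $\Sigma$ by the identity.
\end{definition}

So $\twist$ is a Dehn twist in each normal disc, switched off over a collar of $\partial\Sigma'$. On $\Sigma\cap V$ the map $\psi$ is the time-$2\pi$ map of $\widetilde X$. Lemma~\ref{lem:tube}(b) therefore gives
\begin{equation}\label{eq:psiD}
\psi\circ\twist(x,z)=\big(\phi'(x),\ e^{2\pi i\sigma(x)(1-\beta(|z|))}z\big).
\end{equation}
Near the core this is $(\phi'(x),z)$, so $\psi\circ\twist$ extends to the fibre connected sum of $\Sigma$ along the two nested pages.

\begin{remark}
The objects $B^+$, $\psi$ and $\twist$ are those of \cite[Section~4]{DK}, for one choice of the cut-off functions and smoothings left free there. The framing $z$ of the nested page is the constant framing of \cite{DK}: it turns from $-\partial_{\Rea w}$ near $\partial\Sigma'$ to $\partial_r$ in the interior, within the plane spanned by these two vectors.
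\end{remark}

\section{The main result}

For $0<\delta<1/4$, define an even function $a$ on $[-1,1]$ as follows. For $|s|\le\frac12$ put
\[
a(s)=\delta\,\nu(|s|/\delta).
\]
On $[\frac12,1]$ let $a$ be a fixed function, independent of $\delta$ and $c$, with $a'>0$, $a(s)=s$ near $\frac12$, and $a(s)=\sqrt s$ near $1$. Then $z(s,t)=a(s)e^{\pm it}$ is smooth, because $a$ vanishes for $|s|\le\delta$. Define $F\colon M^\#\to\C$ by
\begin{equation}\label{eq:F}
F=G\ \text{ outside }N,\qquad F(b,s,t)=a(s)e^{\pm it}+\chi(a(s))\,w(b)\ \text{ on }N .
\end{equation}
Near $\partial N$ both expressions equal $\zeta$, so $F$ is smooth.

\begin{theorem}[Durst--Klukas]\label{thm:main}
Let $M$ carry an open book with page $\Sigma$ and monodromy $\phi$. Suppose that two binding components $B_0,B_1$ are identified with a manifold $K$ that carries an open book with binding $B'$. Then $F$ defines an open book on the binding sum $M^\#$, namely the one obtained by summing along the push-offs $B_0^+,B_1^+$.
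\begin{enumerate}
\item Its page is the fibre connected sum of $\Sigma$ along the two nested pages.
\item Its binding is the fibre connected sum of $B_0$ and $B_1$ along $B'$, together with the remaining components of $B$.
\item Its monodromy is $\phi$ outside the neighbourhoods $U_0,U_1$, and is $\psi\circ\twist$ on the remaining part of the page.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q(b,s,t)=\Theta(b,z(s,t))$ for $|s|>\delta$, and extend $q$ by the identity outside $N$. By Lemma~\ref{lem:shear}(a), this is a diffeomorphism
\[
q\colon M^\#\setminus\{|s|\le\delta\}\longrightarrow M\setminus(B_0^+\cup B_1^+)
\qquad\text{with}\qquad F=G\circ q .
\]
Define $s_1>\delta$ by $a(s_1)=\rho$, and let $N_1=\{|s|\le s_1\}$. Then $q$ maps the complement of $N_1$ onto the complement of the tubes $V_0,V_1$.

On $N_1$ use the coordinates $(x,s,t)$, where $x=p(b,z(s,t))$. In these coordinates $q(x,s,t)=(x,z(s,t))$. Moreover $F=z(s,t)+w(b)$ is a positive multiple of $w(x)$ on all of $N_1$, by Lemma~\ref{lem:tube}(a). Since $G$ and $w$ are defining functions, so is $F$. Its open book arises from that of $M$ by cutting out $V_0,V_1$ and inserting the neck $N_1$ with the open book $\theta'(x)$. This is the sum along the push-offs.

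In particular, the page and the binding meet $N_1$ in $\Sigma'\times[-s_1,s_1]\times S^1$ and $B'\times[-s_1,s_1]\times S^1$. These pieces replace the tubes in \eqref{eq:nested}, which proves (1) and (2).

For (3), describe the sum of pages by \eqref{eq:glue}, with $\ell=a$ near $s_1$. The function $\kappa(s)=\pm\big(1-\beta(\ell(|s|))\big)$ vanishes near $0$ and equals $\pm1$ near $\pm s_1$. Put
\[
X^\#=q^*\widetilde X\ \text{ outside }N_1,\qquad
X^\#=Y+\sigma(x)\kappa(s)\,\partial_t\ \text{ on }N_1 .
\]
This field is smooth by Lemma~\ref{lem:tube}(b), since $\partial_\vartheta=\pm\partial_t$. It satisfies $X^\#(\arg F)=1$. Near the binding $u$ and $\sigma$ vanish, so there it is the rotation about the binding. Thus $X^\#$ is a monodromy field, and its flow preserves $N_1$.

Outside $N_1$ its time-$2\pi$ map on the page is $\phi\circ\psi$, and $\twist$ is the identity there. On $N_1$ it is
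\[
(x,s,t)\longmapsto\big(\phi'(x),\ s,\ t+2\pi\sigma(x)\kappa(s)\big),
\]
which under \eqref{eq:glue} is exactly \eqref{eq:psiD}. Since $\phi$ is the identity inside $U_0\cup U_1$ and $\psi$ is the identity outside, (3) follows.
\end{proof}

\section{Application to contact topology}

Let $\xi$ be a cooriented contact structure on $M$, where $\dim M=2n+1$, and give $M$ the contact orientation. An open book $(B,\theta)$ \defterm{supports} $\xi$ if $\xi$ has an \defterm{adapted} contact form. This is a form $\alpha$ that is a positive contact form on $B$ and satisfies $d\theta\wedge(d\alpha)^n>0$ on $M\setminus B$.

\begin{theorem}[Durst--Klukas]\label{thm:contact}
In the situation of Theorem~\ref{thm:main}, suppose that the open book of $M$ supports $\xi$. Suppose also that $B_0,B_1$ are identified with $(K,\xi_K)$ by contactomorphisms, and that the open book of $K$ supports $\xi_K$. Then, up to isotopy, the open book of Theorem~\ref{thm:main} supports the contact fibre connected sum along $B_0$ and $B_1$.
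\end{theorem}

We recall what this sum is. Let $\alpha_K$ be a contact form for $\xi_K$. The neighbourhood theorem \cite[Theorem~2.5.15]{Geiges} says that a closed contact submanifold $(K,\xi_K)$ of codimension two with framed normal bundle has a neighbourhood $K\times D^2_\epsilon$ on which
\begin{equation}\label{eq:model}
\xi=\ker\big(\alpha_K+r^2d(\arg\zeta)\big),\qquad r=|\zeta|,
\end{equation}
and which induces the given framing up to homotopy. Apply this to $B_0,B_1$ with their page framings. Under $\zeta=\sqrt{|s|}\,e^{\pm it}$ the form in \eqref{eq:model} becomes
\begin{equation}\label{eq:neck}
\alpha=\alpha_K+s\,dt ,
\end{equation}
which extends as a contact form across $s=0$. This is the contact fibre connected sum of \cite[Theorem~7.4.3]{Geiges}, with the coefficient of $dt$ taken as the coordinate $s$. It is unchanged if we shrink the neighbourhoods, or multiply $\alpha_K$ and $r^2$ by a common positive function on $K$.

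\subsection{A criterion for compatibility}

Let $\alpha$ be a contact form for $\xi$ with Reeb field $R$. For $H=H_1+iH_2\colon M\to\C$, define a function $Q_\alpha(H)$ by
\begin{equation}\label{eq:Qform}
Q_\alpha(H)\,\alpha\wedge(d\alpha)^n
=\Ima(\overline H\,dH)\wedge(d\alpha)^n+n\,dH_1\wedge dH_2\wedge\alpha\wedge(d\alpha)^{n-1}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:Q}
Q_\alpha(H)=\Ima(\overline H\,RH)+\{H_1,H_2\}_\xi ,
\end{equation}
where $\{\,,\}_\xi$ pairs $dH_1|_\xi$ and $dH_2|_\xi$ by the Poisson tensor of $d\alpha|_\xi$. For $n=0$ the second term is absent. Note that $Q_\alpha(H)$ depends only on the $1$-jet of $H$.

Let $\epsilon\ge0$ and $k=\sqrt{\epsilon+|H|^2}$. Where $H\neq0$, we have $\Ima(\overline H\,dH)=|H|^2d\arg H$ and $k\,dk\wedge d\arg H=dH_1\wedge dH_2$. Expanding $(d(\alpha/k))^n$ therefore gives
\begin{equation}\label{eq:k}
k^{n+2}\,d\arg H\wedge\big(d(\alpha/k)\big)^n
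=\big(Q_\alpha(H)+\epsilon\,R(\arg H)\big)\,\alpha\wedge(d\alpha)^n .
\end{equation}
It follows that $Q_{\lambda\alpha}(\lambda H)=\lambda Q_\alpha(H)$ for every positive function $\lambda$: use \eqref{eq:k} with $\epsilon=0$ where $H\ne0$, and \eqref{eq:Qform} where $H=0$. Also, rescaling $\alpha$ or $H$ alone by a positive constant preserves the sign of $Q_\alpha(H)$.

\begin{lemma}[Giroux]\label{lem:criterion}
\mbox{}
\begin{enumerate}
\item[(a)] If $\alpha$ is adapted to an open book, then the open book has a standard defining function $H$ with $Q_\alpha(H)>0$.
\item[(b)] If $Q_\alpha(H)>0$, then $H$ defines an open book supporting $\ker\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a tubular neighbourhood of the binding $B$ so thin that $r\,dr\wedge d\theta\wedge\alpha\wedge(d\alpha)^{n-1}>0$ on it, and let $H=h(r)e^{i\theta}$ be standard. The right-hand side of \eqref{eq:Qform} is
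\[
h^2\,d\theta\wedge(d\alpha)^n+n\,hh'\,dr\wedge d\theta\wedge\alpha\wedge(d\alpha)^{n-1}.
\]
Both terms are non-negative. The first is positive off $B$ and the second is positive on $B$.

(b) Let $B=H^{-1}(0)$. By \eqref{eq:Qform}, $0$ is a regular value and $\alpha$ is a positive contact form on $B$. By \eqref{eq:k} with $\epsilon=0$, the function $\arg H$ has no critical points. So $H$ is a defining function.

Let $R_B$ be the Reeb field of $\alpha|_{TB}$. Along $B$ the form $\iota_{R_B}d\alpha$ vanishes on $TB$. Hence it equals $dg$ along $B$, for some function $g$ vanishing on $B$. The Reeb field of $e^g\alpha$ then equals $R_B$ on $B$. Replacing $(\alpha,H)$ by $(e^g\alpha,e^gH)$, we may thus assume that $RH=0$ on $B$. Then $R(\arg H)=\Ima(RH/H)$ is bounded. For small $\epsilon>0$, formula \eqref{eq:k} shows that the smooth contact form $\alpha/k$ is adapted.
\end{proof}

\subsection{Naturality of the contact structure}

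We first match the open book with the coordinates \eqref{eq:model}. This is a standard normalisation, and the criterion makes it short.

\begin{lemma}\label{lem:normal}
Isotope the open book of $M$ suitably near $B_0\cup B_1$, keeping $B$ fixed, and multiply $\alpha_K$ by a suitable positive constant. Then there are a contact form $\alpha$ for $\xi$, a defining function $G$ with $Q_\alpha(G)>0$, and neighbourhoods $U_i=K\times D^2$ on which $G=\zeta=re^{i\theta}$ and $\alpha=\alpha_K+r^2d\theta$.
\end{lemma}

\begin{proof}
Take $(\alpha,G)$ from Lemma~\ref{lem:criterion}(a). Multiply both by a positive function so that $\alpha$ is the form in \eqref{eq:model} near $B_i$. Write $G=L_0(b)\zeta+O(r^2)$ with $L_0\colon K\to GL^+(2,\R)$. As the coordinates induce the page framing up to homotopy, there is a homotopy $L_\tau$, $\tau\in[0,1]$, from $L_0$ to the identity matrix. The functions
\[
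G_\tau=L_\tau(b)\zeta+(1-\tau)\big(G-L_0(b)\zeta\big)
\]
join $G$ to $\zeta$ near $B_i$, and $Q_\alpha(G_\tau)=\frac12\det L_\tau>0$ along $B_i$.

Choose a cut-off $m(r)\in[0,1]$ with $m=1$ near $0$, $m=0$ for $r\ge\epsilon$, and $|rm'|\le\epsilon$. It exists because $\int_0^\epsilon dr/r$ diverges. For $\lambda\in[0,1]$ put $G^\lambda=G_{\lambda m(r)}$. Since $\partial_\tau G_\tau=O(r)$, the $1$-jet of $G^\lambda$ at any point of $\{r\le\epsilon\}$ is within $O(\epsilon)$ of the $1$-jet of some $G_\tau$. For small $\epsilon$ it follows that $Q_\alpha(G^\lambda)>0$, that $G^\lambda$ vanishes exactly on $B$, and that $G^\lambda$ is a local diffeomorphism on each disc $\{b\}\times D^2_\epsilon$.

Let $\Xi_\lambda$ be the vector field tangent to these discs with $dG^\lambda(\Xi_\lambda)=-\partial_\lambda G^\lambda$. It vanishes on $B$ and for $r\geq\epsilon$, and its flow carries the open book of $G$ to that of $G^1$. Finally, $G^1=\zeta$ on some $\{r\le r_0\}$. Divide $\zeta$ and $G^1$ by $r_0$, and divide $\alpha$ and $\alpha_K$ by $r_0^2$.
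\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Let $\alpha_K$ be adapted to the open book of $K$. By Lemma~\ref{lem:criterion}(a), choose a standard defining function $w_1$ with $Q_{\alpha_K}(w_1)>0$. Take $\alpha$, $G$ and $U_i$ from Lemma~\ref{lem:normal}, so that $\alpha$ extends over the neck by \eqref{eq:neck}. Form $F$ as in \eqref{eq:F}. By Lemma~\ref{lem:criterion}(b), it suffices to choose $c$ and $\delta$ so that $Q_\alpha(F)>0$. Outside $N$ this holds because $F=G$.

On $N$ the Reeb field $R$ is that of $\alpha_K$. The contact structure is the $d\alpha$-orthogonal sum of $\xi_K$ and the plane with symplectic basis $\partial_s,\ \partial_t-sR$. So \eqref{eq:Q} reads
\[
Q_\alpha(H)=\{H_1,H_2\}_{\xi_K}+\Ima\big(\overline{(H-sH_s)}\,RH\big)+\Ima\big(\overline{H_s}\,H_t\big),
\]
where the subscripts $s,t$ denote partial derivatives. Let $H=a(s)e^{\pm it}+v(b)$, for any $v\colon K\to\C$. Then $H_s=a'e^{\pm it}$, $H_t=\pm iae^{\pm it}$ and $RH=Rv$. Since $\pm a'=|a'|$, we obtain
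\begin{equation}\label{eq:three}
Q_\alpha(H)=Q_{\alpha_K}(v)+a\,|a'|+(a-sa')\,\Ima\big(e^{\mp it}Rv\big).
\end{equation}

On $\frac12\le|s|\le1$, the function $F$ does not depend on $\delta$, and it converges in $C^1$ to $ae^{\pm it}$ as $c\to0$. By \eqref{eq:three} with $v=0$, we have $Q_\alpha(ae^{\pm it})=a|a'|>0$ there. Fix $c$ so small that $Q_\alpha(F)>0$ on this region.

On $|s|\le\frac12$ we have $\chi(a)=1$, so \eqref{eq:three} applies to $F$ with $v=w$. The first term is $c^2Q_{\alpha_K}(w_1)$, which is positive and independent of $\delta$. The second is non-negative. The third is $O(\delta)$, because
\[
a-sa'=\delta\big(\nu(y)-y\nu'(y)\big),\qquad y=|s|/\delta,
\]
and $\nu(y)-y\nu'(y)$ vanishes for $y\ge2$. Hence $Q_\alpha(F)>0$ once $\delta$ is small.
\end{proof}

\subsection{An example}

Let $\dim M=3$, so that $K=S^1$, $B'=\emptyset$ and $w(b)=ce^{ib}$. The nested pages are two points of $\Sigma$, one near each $B_i$, and the new page is the connected sum at these points. Near each $B_i$, the Chinese burn is a pair of opposite Dehn twists along boundary-parallel curves on either side of the point. The twist map is a Dehn twist around the point. This is the open book found by Klukas \cite{Klukas} for the page framing.

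\end{document}
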